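\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\reg}{\mathrm{reg}}

\title{Bi-Lipschitz invariance of the Jacobian Newton diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{2020 {\it Mathematics Subject Classification:\/} Primary 32S15; Secondary 14B05, 32S55.\\
Key words and phrases: discriminant, polar quotients, Newton diagram, bi-Lipschitz equivalence}

\begin{abstract}
For $n\le4$ we prove that the ambient bi-Lipschitz type of an isolated hypersurface singularity in $\bC^n$ determines its Jacobian Newton diagram and Teissier's sequence $\mu^*$. In every dimension, the set of all polar quotients of the generic linear sections is a bi-Lipschitz contact invariant, and the initial Newton polynomial of the generic discriminant is a differential invariant.
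\end{abstract}

\section{Introduction}

Consider a power series with Newton--Puiseux factorization
$D(u,w)=\prod_j(w-c_ju^{p_j}-\cdots)$, where $c_j\ne0$, $p_j>0$ and the dots stand for higher powers of $u$. Its \emph{Newton diagram} is the convex hull of the quadrants $(a,b)+\mathbb{R}_{\ge0}^2$ attached to its monomials $u^aw^b$. The terms lying on the compact edges form its \emph{initial Newton polynomial}. Knowing the diagram amounts to knowing the exponents $p_j$, and knowing the initial Newton polynomial amounts to knowing the leading terms $c_ju^{p_j}$.

Throughout the paper $f,g\colon(\bC^n,0)\to(\bC,0)$, $n\ge2$, are holomorphic germs with an isolated critical point. We write $V(f)$ for the zero set of $f$, $m$ for its order and $f_m$ for its initial form. Fix a generic flag of linear subspaces $0=L_0\subset L_1\subset\dots\subset L_n=\bC^n$ and linear forms $\ell_k$ on $L_k$ with kernel $L_{k-1}$. The \emph{polar curve} $\Gamma_k\subset L_k$ is given by $df|_{L_{k-1}}=0$, and its direct image by $(\ell_k,f)$ is the \emph{discriminant} $D_k=0$.

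We recall some results of Teissier \cite{T1,T2}. No branch of $\Gamma_k$ is tangent to $L_{k-1}$ or contained in $V(f)$. So $\Gamma_k$ has Puiseux parametrizations $x_j(u)=uv_j+\cdots$ with $\ell_k(x_j(u))=u$, and
$$D_k=\prod_j\bigl(w-f(x_j(u))\bigr),\qquad f(x_j(u))=c_ju^{p_j}+\cdots,\qquad p_j\ge m .$$
The $p_j$ are the \emph{polar quotients} of $f|_{L_k}$, and the Newton diagram of $D_k$ is the \emph{Jacobian Newton diagram} of $f|_{L_k}$. Put $\nu_k(p)=\#\{j:p_j=p\}$. These numbers do not depend on the generic flag. If $\mu^{(k)}$ is the Milnor number of $f|_{L_k}$ and $\mu^{(0)}=1$, then
\begin{equation}\label{E:mu}
\sum_p\nu_k(p)=\mu^{(k-1)},\qquad \sum_p(p-1)\nu_k(p)=\mu^{(k)} .
\end{equation}
Hence the diagrams determine the sequence $\mu^*=(\mu^{(n)},\dots,\mu^{(1)})$. Finally, let $\kappa(p)$ be the least $k$ with $\nu_k(p)\ne0$, and let $\kappa(p)=\infty$ if there is no such $k$.

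How much of the discriminant survives a non-holomorphic change of coordinates? For $n=2$ the Jacobian Newton diagram is a topological invariant \cite{KL,T2}, and this extends to arbitrary pairs of curves \cite{Gw,Mi}. Gryszka, Gwo\'zdziewicz and Parusi\'nski \cite{GGP} proved that, up to rescaling the variables, the initial Newton polynomial is not affected by multiplying the equations by units; see \cite{GP} for normal surfaces. Henry and Parusi\'nski \cite{HP} extracted bi-Lipschitz moduli from the coefficients $c_j$, and finer invariants in two variables are given in \cite{MPT}.

For $n\ge3$ topological invariance fails. It fails for $\mu^*$ by Brian\c{c}on and Speder \cite{BS}, and in large dimension even for $m$, according to \cite{OA}. The bi-Lipschitz results known to us concern mainly the two extreme exponents. Risler and Trotman \cite{RT} proved the invariance of $m$ for equivalences of functions, and Bivi\`a-Ausina and Fukui \cite{BF} that of the {\L}ojasiewicz exponent, that is, of the largest polar quotient. For equivalences of hypersurfaces the invariance of $m$ is proved in \cite{FFS} for $n=3$, and by Sampaio \cite{Sa2} for $n=4$. Neumann and Pichon \cite{NP} recover the topology of a generic hyperplane section of a normal surface from its Lipschitz geometry, which gives $\mu^{(2)}$ for $n=3$. Our main result covers the whole diagram.

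\begin{Theorem}\label{T:main}
Let $n\le4$, and suppose that a bi-Lipschitz homeomorphism germ of $(\bC^n,0)$ maps $V(f)$ onto $V(g)$. Then $f$ and $g$ have the same numbers $\nu_k(p)$ for all $k$ and $p$. In particular they have the same Jacobian Newton diagram and the same sequence $\mu^*$.
\end{Theorem}

We deduce it from a statement valid in all dimensions. The symbol $\asymp$ means that each side is at most a constant times the other.

\begin{Theorem}\label{T:all}
Let $n$ be arbitrary, and let $h$ be a bi-Lipschitz homeomorphism germ of $(\bC^n,0)$ with $|g\circ h|\asymp|f|$. Then $f$ and $g$ have the same
\begin{itemize}
\item[\rm(i)] numbers $\kappa(p)$ and $\sum_k(-1)^k\nu_k(p)$, for every $p$;
\item[\rm(ii)] numbers $\nu_1(p),\dots,\nu_n(p)$, for every $p$ with $\kappa(p)\ge n-2$;
\item[\rm(iii)] numbers $\nu_k(p)$ for all $k$ and $p$, provided that the critical locus of $f_m$ has dimension at most $3$.
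\end{itemize}
\end{Theorem}

The condition in (iii) always holds for $n\le4$. It holds for $n=5$ if the tangent cone is reduced, and for $n=6$ if it is normal.

The last theorem is about the leading coefficients. For a line $T\subset\bC^n$ let $D_T$ be the product of those factors $w-f(x_j(u))$ of $D_n$ for which $v_j\in T$ and $\kappa(p_j)=n$. If the critical locus of $f_m$ has dimension at most one, every factor with $p_j>m$ occurs in some $D_T$.

\begin{Theorem}\label{T:initial}
Let $n$ be arbitrary, and let $h$ be a homeomorphism germ of $(\bC^n,0)$ with $g\circ h=Uf$, where $U$ is continuous and $U(0)=1$.
\begin{itemize}
\item[\rm(i)] If $h$ is bi-Lipschitz, there is a bijection $T\mapsto T'$ between the lines with $D_T\ne1$ for $f$ and those for $g$, such that $D_T$ and $D_{T'}$ have the same initial Newton polynomial up to rescaling $u$.
\item[\rm(ii)] If $h$ and $h^{-1}$ are differentiable at $0$, then $f$ and $g$ have the same numbers $\nu_k(p)$ for all $k$ and $p$. Moreover there is $A\in GL_n(\bC)$ such that, for a generic linear form $\ell$, the discriminants of $(\ell\circ A,f)$ and $(\ell,g)$ have the same initial Newton polynomial.
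\end{itemize}
\end{Theorem}

Part (i) carries the invariant of \cite{HP} to all dimensions. Part (ii) extends the generic polar case of \cite{GGP} to all dimensions and to the homeomorphisms for which Gau and Lipman \cite{GL} proved the invariance of multiplicity.

We do not prove that all the $\nu_k(p)$ are bi-Lipschitz invariants for $n\ge5$. In general our theorems give the union of the sets of polar quotients of the sections, and not each set separately. The obstacle is that the degree of a cone of dimension three is not a bi-Lipschitz invariant \cite{BFSV}.

A homeomorphism need not map polar curves or linear sections to objects of the same kind, so we describe $\nu_k(p)$ without them. We look at the fibre $f=s^q$ at the scale $s$, in the spirit of \cite{GT,T2}. Section~\ref{S:limits} reads the $\nu_k(p)$ from the limits of the conormal varieties of these rescaled fibres. In Section~\ref{S:Sabbah} Sabbah's formula turns the limits into constructible functions. The key lemma of Section~\ref{S:key} shows that these functions are preserved by tangent maps of $h$, and Theorems~\ref{T:all} and~\ref{T:main} follow. Theorem~\ref{T:initial} is proved in Section~\ref{S:initial}, and Section~\ref{S:cor} contains some consequences.

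\section{Limits of rescaled fibres}\label{S:limits}

Let $\check\bP$ be the space of linear hyperplanes of $\bC^n$. The \emph{conormal variety} $C(S)\subset\bC^n\times\check\bP$ of a proper subvariety $S$ is the closure of the set of pairs $(v,H)$ with $v\in S_\reg$ and $T_vS\subset H$. It has dimension $n-1$. Scalars act on the first factor, and a \emph{cone} always has its vertex at the origin. Put
$$M_k(a)=(L_k+a)\times\{H: H\supset L_{k-1}\}.$$
For a cycle $\Lambda=\sum n_SC(S)$, with $S$ algebraic and irreducible, let $d_k(\Lambda)$ be its intersection number with $M_k(a)$ for a generic flag and a generic $a\in\bC^n$. Thus $d_k(C(S))$ counts the critical points of $\ell_k$ on $S_\reg\cap(L_k+a)$. It equals $0$ if $\dim S<n-k$, and $\deg S$ if $\dim S=n-k$.

For small $s>0$ and small $t\in\bC^*$ consider the smooth hypersurface $X_{s,t}=\{v:f(sv)=t\}$. It is defined in a ball whose radius is proportional to $1/s$. The exponents $p$, $q$ below are positive rational numbers.

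\begin{Lemma}\label{L:limit}
As $s\to0$ and $t/s^q\to\tau\in\bC^*$, the cycles $C(X_{s,t})$ converge to an effective algebraic cycle $\Lambda_{q,\tau}=\sum n_SC(S)$. Moreover:
\begin{itemize}
\item[\rm(i)] $\lambda\Lambda_{q,\tau}=\Lambda_{q,\lambda^q\tau}$ for $\lambda\in\bC^*$ and any determination of $\lambda^q$.
\item[\rm(ii)] There is a finite set $\Sigma$ such that for $q\notin\Sigma$ the cycle $\Lambda_q=\Lambda_{q,\tau}$ depends only on the interval of $\mathbb{R}_{>0}\setminus\Sigma$ containing $q$, and all the $S$ in it are cones.
\item[\rm(iii)] Let $\Lambda_{p+}$ and $\Lambda_{p-}$ denote $\Lambda_q$ for $q$ slightly greater and slightly smaller than $p$. Then $\lambda\Lambda_{p,1}$ tends to $\Lambda_{p+}$ as $\lambda\to0$, and to $\Lambda_{p-}$ as $\lambda\to\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
By finite determinacy, $f$ is the composition of a polynomial with a biholomorphic germ $\Phi$ tangent to the identity. The maps $v\mapsto\Phi(sv)/s$ tend to the identity together with their derivatives. So we may assume that $f$ is a polynomial.

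Take closures in $\bP^n\times\check\bP$ and represent cycles by their Chow forms with respect to the Segre embedding. Scalars act linearly on Chow forms, and we choose coordinates in which this action is diagonal. For small $t\ne0$ the Chow form of $C(X_{1,t})$ has coordinates $\theta_\alpha(t)$ that are polynomials in $t$. Since $X_{s,t}=s^{-1}X_{1,t}$, the Chow form of $C(X_{s,t})$ has coordinates $s^{a_\alpha}\theta_\alpha(t)$ with $a_\alpha\in\bZ$. Ignore the $\theta_\alpha$ that vanish identically, and let $\gamma_\alpha t^{b_\alpha}$ be the lowest term of $\theta_\alpha$.

The Chow forms then converge to the point with coordinates $\gamma_\alpha\tau^{b_\alpha}$ for the indices minimizing $a_\alpha+qb_\alpha$, and $0$ for the others. Let $\Lambda_{q,\tau}$ be the restriction of the corresponding cycle to $\bC^n\times\check\bP$. As a limit of conormal varieties, it is a sum of conormal varieties \cite{Sab}.

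The scalar $\lambda$ multiplies the coordinate $\alpha$ by $\lambda^{-a_\alpha}$. On the minimizing indices this is proportional to $(\lambda^q)^{b_\alpha}$, which gives (i). Let $\Sigma$ be the set of $q$ for which the minimum is attained at more than one point $(a_\alpha,b_\alpha)$. For $q\notin\Sigma$ the limit depends only on the minimizing point and not on $\tau$. By (i) it is invariant under $\bC^*$, and hence so are its components. This gives (ii). Among the points minimizing $a_\alpha+pb_\alpha$, the one with the smallest $b_\alpha$ dominates as $\tau\to0$, and it is the minimizing point for $q$ slightly greater than $p$. The case $\tau\to\infty$ is symmetric, and (iii) follows.
\end{proof}

\begin{Lemma}\label{L:count}
We have $d_k(\Lambda_{p+}-\Lambda_{p-})=p\,\nu_k(p)$.
\end{Lemma}

\begin{proof}
It suffices to show that $d_k(\Lambda_q)=\sum_{p<q}p\,\nu_k(p)$ when $q\notin\Sigma$ is not a polar quotient of $f|_{L_k}$.

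First we check that for a cone $S$ and a generic flag, $C(S)\cap M_k(0)$ lies over the origin. The points $(v,H)\in C(S)$ with $v\ne0$ satisfy $v\in H$. They define a subset of dimension at most $n-2$ of the variety $I=\{([v],H):v\in H\}$, which has dimension $2n-3$ and is homogeneous under $GL_n(\bC)$. If such a point is in $M_k(0)$, then $v\in L_j\subset H$ for $j=k-1$ or $j=k$. This condition defines a subset of $I$ of dimension at most $n-2$. By Kleiman's transversality theorem the two subsets are disjoint for a generic flag.

Let $B$ be the unit ball. We have shown that $\Lambda_q$ meets $M_k(0)$ in a compact subset of $B\times\check\bP$. By conservation of intersection numbers over $B$,
$$C(X_{s,s^q})\cdot M_k(0)=\Lambda_q\cdot M_k(a)\qquad\text{for small $s$ and $a$}.$$
Since $\Lambda_q$ is invariant under scalars, all its intersection points with $M_k(a)$ lie over $B$ when $a$ is small and generic. So the right side is $d_k(\Lambda_q)$. The left side counts the points $x\in\Gamma_k$ with $f(x)=s^q$ and $|x|<s$. The branches with polar quotient $p$ carry $p\,\nu_k(p)$ solutions of $f(x)=s^q$, and these satisfy $|x|\asymp s^{q/p}$. They are counted exactly when $p<q$.
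\end{proof}

\begin{Lemma}\label{L:dim}
If all the $S$ occurring in $\Lambda_{p,1}$ are cones, then $\Lambda_{p+}=\Lambda_{p-}$ and $\kappa(p)=\infty$. Otherwise let $r$ be the largest dimension of those that are not cones. Then $\Lambda_{p+}-\Lambda_{p-}$ involves only cones of dimension at most $r$, and $\kappa(p)=n-r$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:limit}(iii),
$$\Lambda_{p+}-\Lambda_{p-}=\sum_Zn_Z\Bigl(\lim_{\lambda\to0}C(\lambda Z)-\lim_{\lambda\to\infty}C(\lambda Z)\Bigr),$$
where $Z$ runs over the varieties in $\Lambda_{p,1}$ that are not cones. With Lemma~\ref{L:count} this settles the first case. In the second case the two limits lie over the tangent cones of $Z$ at infinity and at the origin, which have dimension at most $r$. Hence $\nu_k(p)=0$ for $k<n-r$.

Let $k=n-r$. Only the $Z$ of dimension $r$ contribute to $d_k$. For each of the two limits, $d_k$ is the number of points of $\lambda Z\cap(L_k+a)$ that stay bounded. This number is $\deg Z$ for $\lambda\to0$, and $\mult_0Z$ for $\lambda\to\infty$, where $\mult_0Z=0$ if $0\notin Z$. Therefore
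$$p\,\nu_{n-r}(p)=\sum_{\dim Z=r}n_Z(\deg Z-\mult_0Z).$$
Every term is positive, because an irreducible variety whose multiplicity at the origin equals its degree is a cone.
\end{proof}

The leading coefficients can be read from the same cycles. We regard the parametrizations $x_j(u)$ of $\Gamma_n$ as functions on a sector around the positive real axis, where $u^p>0$ for $u>0$.

\begin{Lemma}\label{L:coef}
Let $\ell=\ell_n$ be generic and $\ell(v)=1$. The number of indices $j$ with $(p_j,c_j,v_j)=(p,\tau,v)$ equals $\sum n_S$, the sum being over the $S$ in $\Lambda_{p,\tau}$ for which $v$ is a critical point of $\ell|_{S_\reg}$. No cone contributes to this sum.
\end{Lemma}

\begin{proof}
Up to scalars there are only finitely many cycles $\Lambda_{p,\tau}$. So for generic $\ell$ the submanifold $\bC^n\times\{\ker\ell\}$ meets all their components $C(S)$ transversally, at points lying over $S_\reg$. By conservation of intersection numbers, $\sum n_S$ is the number of points $x\in\Gamma_n$ with $f(x)=\tau s^p$ and $x/s\to v$. Such a point is $x_j(u)$ with $v_j=v$ and $u/s\to1$. The equation $f(x_j(u))=\tau s^p$ has one solution with $u/s\to1$ if $p_j=p$ and $c_j=\tau$, and none otherwise. Finally, $\ell$ vanishes at its critical points on a cone.
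\end{proof}

\section{Sabbah's formula}\label{S:Sabbah}

We recall two known formulas. We write $\Eu_S$ for the local Euler obstruction of $S$, and $B(v,\varepsilon)$ for an open ball.

\begin{Theorem}[\cite{Sab}, see also \cite{BMM}]\label{T:Sab}
Let $X_\sigma$, $\sigma\ne0$, be the smooth fibres of an analytic one-parameter family of hypersurfaces in an open subset of $\bC^n$, and let $\lim_{\sigma\to0}C(X_\sigma)=\sum n_SC(S)$. Then for $0<|\sigma|\ll\varepsilon\ll1$
$$\chi\bigl(X_\sigma\cap B(v,\varepsilon)\bigr)=\sum(-1)^{n-1-\dim S}n_S\Eu_S(v).$$
\end{Theorem}

For $q=a/b$ we apply this to the family $f(\sigma^bv)=\tau\sigma^a$. Thus
\begin{equation}\label{E:psi}
\psi_{q,\tau}(v):=\chi\bigl(X_{s,\tau s^q}\cap B(v,\varepsilon)\bigr),\qquad 0<s\ll\varepsilon\ll1,
\end{equation}
is the constructible function $\sum(-1)^{n-1-\dim S}n_S\Eu_S$ attached to $\Lambda_{q,\tau}$. We define $\psi_q$ and $\psi_{p\pm}$ in the same way from $\Lambda_q$ and $\Lambda_{p\pm}$. They are \emph{conic}, that is, invariant under scalars.

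For an algebraically constructible function $\beta$ on $\bC^n$, let $\chi_k(\beta)$ be its integral, with respect to the Euler characteristic, over a generic affine subspace of dimension $k$.

\begin{Theorem}[\cite{STV}]\label{T:STV}
For an irreducible algebraic variety $S\subsetneq\bC^n$,
$$\chi_k(\Eu_S)=\sum_{j=1}^k(-1)^{\dim S-n+j}\,d_j(C(S)).$$
\end{Theorem}

This is the formula for the global Euler obstruction in terms of polar invariants, applied to $S\cap(L_k+a)$. By transversality the Euler obstruction of this section is the restriction of $\Eu_S$.

\begin{Corollary}\label{C:beta}
The conic function $\beta_p=\psi_{p+}-\psi_{p-}$ satisfies
\begin{equation}\label{E:beta}
\chi_k(\beta_p)=p\sum_{j=1}^k(-1)^{j-1}\nu_j(p).
\end{equation}
It vanishes if $\kappa(p)=\infty$. Otherwise its support has dimension $n-\kappa(p)$.
\end{Corollary}

\begin{proof}
Formula (\ref{E:beta}) follows from the two theorems and Lemma~\ref{L:count}. By Lemma~\ref{L:dim}, $\beta_p=0$ if $\kappa(p)=\infty$, and otherwise the support has dimension at most $n-\kappa(p)$. For $k=\kappa(p)$ the right side of (\ref{E:beta}) is nonzero. So the support meets a generic affine subspace of dimension $\kappa(p)$, and equality holds.
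\end{proof}

\section{Key lemma and the proof of the main result}\label{S:key}

Let $h$ be a homeomorphism germ of $(\bC^n,0)$. A homeomorphism $\varphi$ of $\bC^n$ is a \emph{tangent map} of $h$ if, for some sequence $s_i\to0^+$, the maps $h_i(v)=h(s_iv)/s_i$ and their inverses converge locally uniformly to $\varphi$ and $\varphi^{-1}$. A bi-Lipschitz germ has a tangent map by the Arzel\`a--Ascoli theorem; this device comes from \cite{Sa1}. If $h$ and $h^{-1}$ are differentiable at $0$, the derivative is a tangent map. Superscripts $f$ and $g$ will indicate the germ to which an object belongs.

We need one remark on winding numbers. For $n\ge3$ the Milnor fibre is simply connected, so the winding number of $f$ identifies $\pi_1(B(0,\varepsilon)\setminus V(f))$ with $\bZ$ for all small $\varepsilon$. Comparing nested balls for $f$ and $g$, we obtain:
\begin{itemize}
\item[(W)] If $n\ge3$ and $h(V(f))=V(g)$, then along all loops in the complement of $V(f)$ near $0$ the winding numbers of $f$ and $g\circ h$ agree, up to one fixed sign.
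\end{itemize}

\begin{Lemma}[Key Lemma]\label{L:key}
Let $\varphi$ be a tangent map of $h$.
\begin{itemize}
\item[\rm(a)] If $g\circ h=Uf$ with $U$ continuous and $U(0)=1$, then $\psi^f_{q,\tau}=\psi^g_{q,\tau}\circ\varphi$ for all $q$ and $\tau$.
\item[\rm(b)] If $n\ge3$ and $|g\circ h|\asymp|f|$, then $\psi^f_q=\psi^g_q\circ\varphi$ for all $q\notin\Sigma^f\cup\Sigma^g$.
\end{itemize}
In both cases $\beta^f_p=\beta^g_p\circ\varphi$ for all $p$.
\end{Lemma}

\begin{proof}
Fix $v$, $q$ and $\tau$, and let $v'=\varphi(v)$. For $\Omega\subset\bC^*$ put
$$W^f_i(\varepsilon,\Omega)=\{y\in B(v,\varepsilon): f(s_iy)/s_i^q\in\Omega\},$$
and define $W^g_i(\varepsilon,\Omega)$ likewise with centre $v'$.

Take a Whitney stratification adapted to the varieties $S$ of $\Lambda^f_{q,\tau}$. There is $\varepsilon_0>0$ such that the spheres with centre $v$ and radius at most $\varepsilon_0$ are transverse to the strata. By Whitney's condition (a), if $(y,H)$ is in the support of $\Lambda^f_{q,\tau}$ and $0<|y-v|\le\varepsilon_0$, then $H$ is transverse to the sphere through $y$.

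Let $0<\varepsilon_1<\varepsilon_0$. By Lemma~\ref{L:limit} and compactness, there is a neighbourhood $\Delta$ of $\tau$ with the following property. For large $i$ the hypersurfaces $f(s_iy)=\tau's_i^q$, $\tau'\in\Delta$, are transverse to all the spheres of radius between $\varepsilon_1$ and $\varepsilon_0$. In case (b) the limit cycle does not depend on $\tau$, so $\Delta$ can be any compact annulus in $\bC^*$. By Ehresmann's theorem, for $\Omega\subset\Delta$ and $\varepsilon_1\le\varepsilon\le\varepsilon_0$ the set $W^f_i(\varepsilon,\Omega)$ fibres over $\Omega$. Increasing $\varepsilon$ in this range induces a homotopy equivalence of the fibres, and their Euler characteristic is $\psi^f_{q,\tau}(v)$. The same holds for $g$ at $v'$, and we may use the same $\varepsilon_0$ and $\Delta$ for both germs.

Choose successively $\varepsilon_0>\varepsilon_4>\varepsilon_3>\varepsilon_2>\varepsilon_1$ so that
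$$\varphi\bar B(v,\varepsilon_3)\subset B(v',\varepsilon_4),\quad
\varphi^{-1}\bar B(v',\varepsilon_2)\subset B(v,\varepsilon_3),\quad
\varphi\bar B(v,\varepsilon_1)\subset B(v',\varepsilon_2).$$
In case (a) let $\Omega_1,\dots,\Omega_4\subset\Delta$ be discs with centre $\tau$ and strictly increasing radii. In case (b) let $\Omega_j=\{R^{-j}<|z|<R^j\}$, where $R>1$ bounds $|g\circ h|/|f|$ and its inverse. For large $i$ we get maps
$$W^f_i(\varepsilon_1,\Omega_1)\xrightarrow{h_i}W^g_i(\varepsilon_2,\Omega_2)\xrightarrow{h_i^{-1}}W^f_i(\varepsilon_3,\Omega_3)\xrightarrow{h_i}W^g_i(\varepsilon_4,\Omega_4).$$

In case (a) each space is homotopy equivalent to its fibre, and the composite of two consecutive maps is an inclusion and a homotopy equivalence. So the middle map is an isomorphism in homology, and the Euler characteristics of the fibres agree.

In case (b), by (W), $h$ lifts to a homeomorphism between the infinite cyclic coverings defined by $\log f$ and $\log g$. Replace the four spaces by their preimages in these coverings, and the maps by this lift and its inverse. The new spaces fibre over strips, with the same fibres as before, and the argument of case (a) applies.
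\end{proof}

We use the fact that a homeomorphism of complex analytic sets preserves irreducible components, both locally and globally \cite[Appendix]{GL}. The way the degree is recovered in the next lemma comes from \cite{FFS}.

\begin{Lemma}\label{L:cones}
Let $n\ge3$, and let $\beta$, $\beta'$ be conic algebraically constructible functions with $\beta=\beta'\circ\varphi$, where $\varphi$ is a homeomorphism of $\bC^n$ fixing $0$. Then their supports have the same dimension, and $\chi_n(\beta)=\chi_n(\beta')$. If this dimension is at most $2$, then $\chi_k(\beta)=\chi_k(\beta')$ for all $k$.
\end{Lemma}

\begin{proof}
Dimension is a topological invariant, and $\chi_n(\beta)=\beta(0)$ because $\chi(\bC^*)=0$. Assume that the dimension is at most $2$, and let $k<n$.

Let $K$ be a two-dimensional irreducible component of the closure of the support of $\beta$. It is the cone over a projective curve, say of degree $d$, whose normalization has genus $\gamma$. The normalization $\tilde K$ of $K\setminus0$ is a $\bC^*$-bundle of degree $-d$ over this smooth curve, so
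$$H_1(\tilde K;\bZ)=\bZ^{2\gamma}\oplus\bZ/d .$$
Let $\br_K(v)$ be the number of points of $\tilde K$ over $v$. For $v\ne0$ it is the number of local branches of $K$ at $v$. A generic affine $k$-plane projects isomorphically onto a generic $\bP^k\setminus\bP^{k-1}$. Hence
$$\chi_{n-1}(\br_K)=2-2\gamma-d,\qquad\chi_{n-2}(\br_K)=d,\qquad\chi_k(\br_K)=0\ \text{ for }k<n-2 .$$

The image $K'=\varphi(K)$ is a component for $\beta'$, with the same generic value $b_K$. Each local branch of $K\setminus0$ is the homeomorphic image of an open subset of $\tilde K$, and $\varphi$ maps branches to branches. So $\varphi$ lifts to a homeomorphism $\tilde K\to\tilde K'$. It follows that $\br_K=\br_{K'}\circ\varphi$, and that $K$ and $K'$ have the same $d$ and $\gamma$.

The function $\beta-\sum b_K\br_K$ is supported on finitely many lines. The homeomorphism $\varphi$ matches the punctured lines, and the values on them, with those of $\beta'-\sum b_K\br_{K'}$. A punctured line contributes its value to $\chi_{n-1}$ and nothing to $\chi_k$ for $k<n-1$. This proves the lemma.
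\end{proof}

\subsection{Proof of Theorem~\ref{T:all}}
For $n=2$ the numbers $\nu_k(p)$ are topological invariants \cite{T2}, so let $n\ge3$. By the Key Lemma, $\beta_p^f=\beta_p^g\circ\varphi$. Lemma~\ref{L:cones} and Corollary~\ref{C:beta} give (i). If $\kappa(p)\ge n-2$, the support of $\beta_p$ has dimension at most $2$. Then all the $\chi_k(\beta_p)$ agree for $f$ and $g$, and (\ref{E:beta}) gives (ii).

Assume that the critical locus of $f_m$ has dimension at most $3$. For $1\le k\le n-3$, Bertini's theorem shows that $f_m|_{L_k}$ has an isolated critical point. So $\mu^{(k)}=(m-1)^k$, and by (\ref{E:mu}) the only polar quotient of $f|_{L_k}$ is $m$. Hence $\kappa(p)\ge n-2$ for every $p\ne m$, and (ii) applies to these $p$. It remains to treat $\nu_k(m)$, which we do by induction on $k$. If $f$ and $g$ have the same $\mu^{(k-1)}$, the first equality in (\ref{E:mu}) shows that they have the same $\nu_k(m)$. The second then shows that they have the same $\mu^{(k)}$. This proves (iii).

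\subsection{Proof of Theorem~\ref{T:main}}
The case $n=2$ is again classical. For $n=3,4$ we use the following result, proved in \cite{FFS} for $n=3$ and in the preprint \cite{Sa2} for $n=4$:
\begin{itemize}
\item[(M)] Two reduced hypersurface germs that correspond under a bi-Lipschitz homeomorphism germ of $(\bC^n,0)$ have the same multiplicity.
\end{itemize}
Theorems~\ref{T:all} and~\ref{T:initial} do not depend on (M). By Theorem~\ref{T:all}(iii) it is enough to prove the next proposition. For the germs considered here, it answers a question of Bivi\`a-Ausina and Fukui \cite[Section~2.1]{BF}.

\begin{Proposition}
Let $n=3$ or $4$. If $h$ is bi-Lipschitz and $h(V(f))=V(g)$, then $|g\circ h|\asymp|f|$.
\end{Proposition}

\begin{proof}
After holomorphic changes of coordinates, $f$ and $g$ are polynomials of degree at most $N$. Let $a_j(x)$ be the norm of the homogeneous part of degree $j$ of $y\mapsto f(x+y)$, and put
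$$F_x(\rho)=\max_j\bigl(\log a_j(x)+j\rho\bigr),\qquad\rho\in\mathbb{R}.$$
This is a convex piecewise linear function, with slopes in $\{0,\dots,N\}$ and at most $N$ break points. It tends to $\log|f(x)|$ as $\rho\to-\infty$. For fixed $\rho$ it is bounded for $x$ near $0$. Define $G_x$ in the same way from $g$ at the point $h(x)$.

We claim that there is $R>0$ such that $F_x$ and $G_x$ have the same slope at $\rho$ whenever $|x|<1/R$, $\rho<-R$, and $\rho$ is at distance greater than $R$ from all their break points. Granting this, the slopes differ on a subset of $(-\infty,-R)$ of measure at most $4NR$. So for $x\notin V(f)$
$$\bigl|\log|f(x)|-\log|g(h(x))|\bigr|\le|F_x(-R)-G_x(-R)|+4N^2R,$$
which is the assertion.

Suppose that the claim is false. Then there are $x_i\to0$ and $r_i=e^{\rho_i}\to0$ such that the two slopes at $\rho_i$ are fixed integers $j\ne j'$, while the distance from $\rho_i$ to the break points tends to infinity. Pass to a subsequence. Suitable constant multiples of $f(x_i+r_iy)$ and $g(h(x_i)+r_iy)$ converge to nonzero homogeneous polynomials $P$ and $Q$ of degrees $j$ and $j'$. The maps $y\mapsto(h(x_i+r_iy)-h(x_i))/r_i$ converge to a bi-Lipschitz homeomorphism $\varphi$ of $\bC^n$ fixing $0$. By Hurwitz's theorem, $\varphi(V(P))=V(Q)$.

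Thus, up to constants, we can write factorizations into irreducible polynomials $P=\prod P_l^{k_l}$ and $Q=\prod Q_l^{k'_l}$ with $\varphi(V(P_l))=V(Q_l)$. By (M), $\deg P_l=\deg Q_l$. Let $\delta_l$ be a meridian of $V(P_l)$. Its class generates the kernel of the map from $H_1(\bC^n\setminus V(P))$ to $H_1$ of the complement of the other components. So $\varphi(\delta_l)$ is homologous to a meridian of $V(Q_l)$, up to sign. For large $i$, the winding number of $f$ along $x_i+r_i\delta_l$ is therefore $k_l$, and that of $g\circ h$ is $\pm k'_l$. By (W), $k_l=k'_l$. Hence $j=j'$, a contradiction.
\end{proof}

\section{The initial Newton polynomial}\label{S:initial}

In this section $\varphi$ is a tangent map of $h$, and the Key Lemma gives
\begin{equation}\label{E:inv}
\psi^f_{q,\tau}=\psi^g_{q,\tau}\circ\varphi\qquad\text{for all }q\text{ and }\tau .
\end{equation}
By Corollary~\ref{C:beta}, $f$ and $g$ have the same function $\kappa$.

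\subsection{Proof of Theorem~\ref{T:initial}(i)}
Let $\kappa(p)=n$. By Lemmas~\ref{L:limit}(i) and~\ref{L:dim}, the cycle $\Lambda_{p,\tau}$ is the sum of a part independent of $\tau$, made of cones, and of a finite sum $\sum_{v\ne0}n_v(p,\tau)\,C(\{v\})$. Moreover
\begin{equation}\label{E:scale}
n_{\lambda v}(p,\lambda^p\tau)=n_v(p,\tau).
\end{equation}
Fix $v\ne0$. Then $n_v(p,\tau)=0$ for all but finitely many $\tau$, and $\psi_{p,\tau}(v)-(-1)^{n-1}n_v(p,\tau)$ does not depend on $\tau$. So the function $\tau\mapsto\psi_{p,\tau}(v)$ determines all the $n_v(p,\tau)$, and (\ref{E:inv}) gives $n^f_v(p,\tau)=n^g_{\varphi(v)}(p,\tau)$.

The points $v$ for which some $n_v(p,\tau)$ with $\kappa(p)=n$ is nonzero form a finite union of punctured lines. Hence $\varphi$ induces a bijection $T\mapsto T'$ between these lines for $f$ and for $g$. Let $v\in T$ and $v'\in T'$ be the points where the chosen generic linear forms equal $1$. By Lemma~\ref{L:coef}, $n^f_v(p,\tau)$ is the number of roots of $D_T$ with leading term $\tau u^p$, and similarly for $v'$ and $D_{T'}$. In particular these are exactly the lines with $D_T\ne1$ and $D_{T'}\ne1$.

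Write $\varphi(v)=\zeta v'$ and fix $\log\zeta$. By (\ref{E:scale}), $n^f_v(p,\tau)=n^g_{v'}(p,\zeta^{-p}\tau)$ for all $p$ and $\tau$. Thus the roots of $D_T(u,w)$ and $D_{T'}(\zeta u,w)$ have the same leading terms, as required.

\subsection{Proof of Theorem~\ref{T:initial}(ii)}
Now $\varphi$ is real linear. We first split it into a holomorphic and an antiholomorphic part; splittings of this kind appear in \cite{Eph,GL}. Identify the two copies of $\bC^n$ by $\varphi$. We get a real vector space $E$ with complex structures $J$ and $J'$, and functions $\psi_{q,\tau}$ that are constructible for both.

Let $\Sigma=\Sigma^f\cup\Sigma^g$, and choose an integer $N>0$ with $N\Sigma\subset\bZ$. Let $G$ be the group of pairs $(B,z)\in GL_{\mathbb{R}}(E)\times S^1$ such that $\psi_q\circ B=\psi_q$ for $q\notin\Sigma$, and $\psi_{p,z^{Np}\tau}\circ B=\psi_{p,\tau}$ for $p\in\Sigma$ and all $\tau$. It is a semialgebraic subgroup, hence a closed Lie subgroup. By Lemma~\ref{L:limit}(i) it contains the circles
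$$c(\theta)=(e^{N\theta J},e^{i\theta}),\qquad c'(\theta)=(e^{N\theta J'},e^{i\theta}).$$
In a connected Lie group, every compact torus is conjugate to a subgroup of any given maximal compact torus. So the conjugate of $c'$ by some $(B,z)\in G$ commutes with $c$. Multiplying $(B,z)$ on the left by an element of $c$, we may assume $z=1$. Then $\varphi\circ B^{-1}$ still satisfies (\ref{E:inv}). After this change, $J$ and $J'$ commute. Hence $E=E_+\oplus E_-$ with $J'=\pm J$ on $E_\pm$. Since $c(\theta)c'(-\theta)\in G$, each $\psi_{q,\tau}$ is invariant under the rotations $e^{\theta J}$ of the factor $E_-$ alone.

Let $S$ be an irreducible variety for both structures. At a general point its tangent space is stable under $J$ and $J'$, so it is the sum of its intersections with $E_+$ and $E_-$. Therefore the closures $S_\pm$ of the two projections of $S$ satisfy $\dim S_++\dim S_-=\dim S$, and $S=S_+\times S_-$. The Euler obstruction is multiplicative and is not changed by complex conjugation. So $\Eu_S$ is the same function for $J$ and $J'$.

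The irreducible components of the closure of the support of $\psi_{q,\tau}$ are the same for both structures. Subtract the appropriate multiples of their Euler obstructions and argue by induction on the dimension. We find that $\Lambda^f_{q,\tau}$ and $\Lambda^g_{q,\tau}$ consist of the same sets $S=S_+\times S_-$, with the same multiplicities $n_S$. By the rotation invariance, each $S_-$ is a cone.

If $S$ is a cone, the numbers $d_k(C(S))$ are the coefficients of the bidegree of its conormal bundle in $E\times E^*$. Indeed, the first step of the proof of Lemma~\ref{L:count} shows that the closures of $C(S)$ and $M_k(a)$ do not meet at infinity. The bidegree is multiplicative for products and is not changed by conjugation. Hence $d_k(\Lambda^f_q)=d_k(\Lambda^g_q)$ for $q\notin\Sigma$, and Lemma~\ref{L:count} gives the equality of all the $\nu_k(p)$.

Finally, let $A\colon(E,J)\to(E,J')$ be a complex linear isomorphism that is the identity on $E_+$ and preserves $E_-$. Let $\ell$ be a generic $J'$-linear form. A generic linear form has no critical point on the regular part of a nonzero cone. So only the varieties $S=S_+\times\{0\}$ contribute in Lemma~\ref{L:coef}. On $E_+$ the two structures agree and $\ell\circ A=\ell$. By Lemma~\ref{L:coef}, the roots of the discriminants of $(\ell\circ A,f)$ and $(\ell,g)$ have the same leading terms. This ends the proof.

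\section{Corollaries}\label{S:cor}

\begin{Corollary}
For $n\le4$, the polar multiplicities and the local Euler obstruction of an isolated hypersurface singularity in $\bC^n$ are ambient bi-Lipschitz invariants.
\end{Corollary}

\begin{proof}
The polar multiplicities are $\mu^{(k+1)}+\mu^{(k)}$ for $0\le k\le n-2$, and the Euler obstruction is $1+(-1)^n\mu^{(n-1)}$. So Theorem~\ref{T:main} applies.
\end{proof}

Let $\theta_k$ be the {\L}ojasiewicz exponent of the gradient of $f|_{L_k}$. The next corollary extends \cite[Theorem~6.1]{BF}, which concerns $\theta_n$, to all the sections.

\begin{Corollary}
For every $n$, under the assumptions of Theorem~\ref{T:all}, the germs $f$ and $g$ have the same sequence $(\theta_1,\dots,\theta_n)$.
\end{Corollary}

\begin{proof}
The largest polar quotient of $f|_{L_k}$ is $\theta_k+1$ by \cite{T2}. Also $\theta_{k-1}\le\theta_k$, because the Jacobian ideal of a generic hyperplane section has the same integral closure as the restricted Jacobian ideal \cite{T1}. Hence $\theta_k+1=\max\{p:\kappa(p)\le k\}$, and Theorem~\ref{T:all}(i) applies.
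\end{proof}

Theorem~\ref{T:initial}(i) detects bi-Lipschitz moduli in any number of variables. For instance, add cubes to the example of \cite{HP}:
$$f_t=x^3-3t^2xy^4+2y^6+z_1^3+\dots+z_{n-2}^3,\qquad t^6\ne1 .$$
The critical locus of the initial form is the $y$-axis. Along the polar branches tangent to it, $x=\pm ty^2+\cdots$ and $z_i=O(y^{5/2})$, so $f_t=2(1\mp t^3)y^6+\cdots$. Therefore the ratio $(1-t^3)/(1+t^3)$, up to inversion, is an invariant of bi-Lipschitz right equivalence.

\end{document}
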